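\documentclass[12pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ket}{\mathrm{K}^{\mathrm{et}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
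\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}
\title{$\K$-theoretic prequantization of classical Chern--Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the levels at which the symplectic structure on a character stack lifts to algebraic $\K$-theory. For every connected reductive group and every surface of genus at least two, it is the Chern character of a class in $\K_2$ if and only if the level is the trace form of a virtual representation. For the \'etale sheafified $\K$-theory used by Safronov we prove the same criterion in genus at least three. Finally, we show that the criterion fails in genus one.
\end{abstract}
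\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}

Let $G$ be a connected reductive group over $\C$ and $q$ an invariant symmetric bilinear form on its Lie algebra, called the \textit{level}. It defines a closed two-form of degree 2 on $\B G$. Integrating over a closed oriented surface $\Sigma$ of genus $g$, one gets a closed two-form $\omega_q$ on the derived character stack
\[\Loc_G(\Sigma)=\Map(\Sigma_\B,\B G),\]
which is symplectic if $q$ is nondegenerate \cite{PTVV}.

Safronov \cite{Sa} identified $\omega_q$ with the form obtained by quasi-Hamiltonian reduction \cite{AMM} and went on to prequantize it. Since algebraic line bundles do not suffice, he asked for a lift of $\omega_q$ along the second Chern character to algebraic $\K$-theory. He constructed one for $\GL_n$ with the trace pairing. The construction is unconditional for the torus and relies on a conjecture of Lurie and Haugseng for other surfaces. As he points out, it lands in the \'etale sheafification $\Ket$ and does not give a class in $\K_2(\Loc_{\GL_n}(\Sigma))$.

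\subsection{}

The goal of this paper is to decide for which $G$ and $q$ such a lift exists. Call $q$ a \textit{trace form} if $q(x,y)=\tr_V(xy)$ for a virtual representation $V$ of $G$.

\begin{thmintro}
Let $G$ be any connected reductive group and suppose $g\geq 2$. The following conditions are equivalent:
\begin{enumerate}
\item $q$ is a trace form,
\item $\omega_q=\ch_2(\xi)$ for some $\xi\in\K_2(\Loc_G(\Sigma))$.
\end{enumerate}
If $g\geq 3$, they are also equivalent to
\begin{enumerate}
\item[(3)] $\omega_q$ lifts to a map $\Loc_G(\Sigma)\rightarrow\Omega^2\Ket$.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold in every genus. For $g=1$ there is a semisimple group with a nondegenerate level satisfying $(2)$, but not $(1)$.
\end{thmintro}

For instance, for $g\geq 2$ the character stack of $E_8$ can be prequantized at $k$ times the basic level exactly when $60\mid k$. The range $g\geq 2$ for $\K_2$ is optimal. We leave one case undecided: for $g=2$ we show that (3) forces $2q$ to be a trace form, and $q$ itself if $[G,G]$ is simply connected, but we do not know if the factor of 2 can always be removed.

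\subsection{Other prequantizations}

Fock and Goncharov \cite[Section 15]{FG} attach a class in $\K_2(F)$ to a local system over a field $F$ and construct a class in rational motivic cohomology of weight two on the moduli space. Our proof of $(1)\Rightarrow(2)$ is a short integral version of this construction, based on Loday's assembly map \cite{Lo}. The substance of the theorem is in the converse implications.

The obstruction is not visible in the usual prequantizations. For a simply connected group, multiplicative torsors over the sheaf $\mathcal{K}_2$ \cite{BrD} and prequantum line bundles exist at all integer levels; Krepski \cite{Kr} found the levels of prequantum line bundles for the other compact simple groups. Trace forms do appear in the problem of descending line bundles to coarse moduli spaces of $G$-bundles \cite{KN}, \cite{BLS}, \cite{BK}, and in the theory of cohomological invariants \cite{Me}, \cite{Ba}. The Dynkin indices that we need in section 4 are familiar from these works.

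\subsection{Hodge weights}

Our obstruction comes from mixed Hodge theory. A class in $\K_2$ gives a topological $\K$-theory class whose Chern character has type $(j+1,j+1)$ in degree $2j$. By Shende's computation of the weights of tautological classes \cite{Sh}, this constrains its shape in all degrees where the cohomology is tautological. Integrality of the topological class then imposes congruences on the level. To extract them we restrict to an equivariant version of Bott's generating variety \cite{Bo}. For $g\geq 2$ a large enough skeleton of it maps to the character stack.

\subsection{Structure of the paper}

In section 1 we construct prequantizations from representations. Section 2 concerns the topology of twisted character stacks of $\SL_n$. In section 3 we deduce two congruences for the level, and in section 4 we show that they characterize trace forms for all reductive groups. Section 5 contains the example in genus one.

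\section{Prequantization}

\subsection{General definition}

We work over $\C$. For a derived stack $X$ let $\K(X)$ be the $\K$-theory of perfect complexes, and let $\Ket$ be the \'etale sheafification of the $\K$-theory space on derived affine schemes. As in \cite[Section 6]{Sa}, the second Chern character gives natural infinite loop maps
\[\K(X)\rightarrow\Ket(X)\stackrel{\ch_2}\longrightarrow|\Omega^{2,cl}(X,2)|.\]
We normalize forms on $\B G$ so that $\ch_2(V)$ corresponds to the trace form $q_V$ of a representation $V$.

\begin{defn}
A \textit{weak prequantization} of a closed two-form $\omega$ of degree 0 on $X$ is a class $\xi\in\pi_2\Ket(X)$ with $\ch_2(\xi)=\omega$ in $\mH^0(\Omega^{2,cl}(X,0))$. A \textit{strong prequantization} is such a class in $\K_2(X)$.
\end{defn}

Weak prequantizations are the ones considered in \cite{Sa}. For a fixed surface, the levels admitting a prequantization of either kind form a group. These groups are preserved by pullback along homomorphisms $G'\rightarrow G$.

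\subsection{Trace forms}

\begin{thm}
\label{thm:existence}
If $q$ is a trace form, then $\omega_q$ has a strong prequantization for every closed oriented surface $\Sigma$.
\end{thm}
\begin{proof}
We may assume that $q=q_V$ for a representation $V$. Let $X=\Loc_G(\Sigma)$. The universal local system associated to $V$ is a map from the space $\Sigma$ to the space of vector bundles on $X$. So we get a map from the suspension spectrum of $\Sigma_+$ to the spectrum $\K(X)$. An oriented surface is stably parallelizable, hence its fundamental class lifts to the stable homotopy group $\pi_2^s(\Sigma_+)$. Let $\xi_V\in\K_2(X)$ be the image of such a lift.

By naturality, the composite $\Sigma\rightarrow\K(X)\rightarrow|\Omega^{2,cl}(X,2)|$ is the pullback of $\ch_2(V)$ along the evaluation map $X\times\Sigma_\B\rightarrow\B G$. Its target is the Eilenberg--MacLane spectrum of a complex, so the induced map on $\pi_2^s(\Sigma_+)$ factors through $\mH_2(\Sigma,\Z)$. Its value on the fundamental class is $\omega_q$ by definition.
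\end{proof}

\subsection{Topological realization}

Let $Y=[U/H]$ be the quotient of a smooth quasi-affine variety by a linear algebraic group. Its topological invariants will be those of the Borel construction. There is a natural homomorphism
\[\pi_2\Ket(Y)\rightarrow\K_\tp^{-2}(Y)\cong\K^0_\tp(Y),\qquad\xi\mapsto\xi^\tp,\]
with the following properties.
\begin{itemize}
\item[(R1)] The component of $\ch(\xi^\tp)$ in $\mH^{2j}(Y,\Q)$ has type $(j+1,j+1)$, i.e. it lies in $W_{2j+2}\cap F^{j+1}$.
\item[(R2)] Up to a universal sign, which we will ignore, $c_1(\xi^\tp)$ is $(2\pi i)^{-2}$ times the de Rham class of $\ch_2(\xi)$.
\end{itemize}

For $\K_2$ of a smooth variety these are standard properties of the regulator \cite{Be}, \cite{Ja}. Topological $\K$-theory and rational algebraic $\K$-theory \cite{TT} satisfy \'etale descent, so both receive compatible maps from $\Ket$. Since (R1) and (R2) are rational statements, they hold for $\Ket$ as well. For a quotient stack they can be checked on the smooth varieties approximating the Borel construction.

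For a family of local systems over $Y$, the class $(2\pi i)^{-2}[\omega_q]$ is the slant product with $[\Sigma]$ of the characteristic class $\frac12q(x,x)$.

The \textit{basic form} of a simple group is normalized by $(\alpha^\vee,\alpha^\vee)=2$ for a long root $\alpha$. We say that $k$ times the basic form has level $k$. The level of $q_V$ is the \textit{index} of $V$.

\begin{lm}
\label{lm:integral}
Suppose $g\geq 1$ and $\omega_q$ has a weak prequantization. Then $q$ is integral on the cocharacter lattice of $G$ and has integer level on each simple factor.
\end{lm}
\begin{proof}
Let $T$ be a maximal torus. Local systems with holonomies in $T$ on one handle and trivial on the others give a map $T\times T\rightarrow\Loc_G(\Sigma)$. By (R2) the pullback of $c_1(\xi^\tp)$ is $q\in\mH^1(T)\otimes\mH^1(T)$, so $q$ is integral.

For the second claim we pull back to the $\SL_2$ of a long root. We get a line bundle of degree $2k$ on $S^1\times S^1$, equivariant for the normalizer of the compact torus. The normalizer acts trivially on the fibers over the four points $(\pm1,\pm1)$, since these local systems have automorphism group $\SL_2$ and $\mH^2(\B\SL_2,\Z)=0$. So the line bundle descends along the branched double cover $S^1\times S^1\rightarrow S^2$, and its degree is even.
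\end{proof}

\section{Twisted character stacks}

In sections 2--4 we assume $g\geq 2$. Given $n\geq 2$, we put
\[N=n\ \text{ if }g=2,\qquad N=2n-1\ \text{ if }g\geq 3.\]

\subsection{Connections and bundles}

For $0<d<n$ let $U\subset\SL_n^{2g}$ be the smooth variety of solutions of
\[\prod_j[A_j,B_j]=e^{2\pi id/n}\]
which commute only with scalar matrices, and let $X=[U/\PGL_n]$.

Choose a complex structure on $\Sigma$ and a point $p$. Let $\cB$ be the stack of rank $n$ bundles with determinant $\cO(dp)$, rigidified by the scalars $\mu_n$. It has the homotopy type of the universal cover of a component of the topological mapping space $\Map(\Sigma,\B\PGL_n)$ \cite{AB}. The Riemann--Hilbert correspondence identifies $X$ analytically with the stack of pairs $(E,\nabla)$ having only scalar endomorphisms. Here $E\in\cB$ and $\nabla$ is a connection, standard on the determinant, with a logarithmic pole of residue $-d/n$ at $p$. So we have a holomorphic map $X\rightarrow\cB$.

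\begin{prop}
\label{prop:connected}
The map $\mH^j(\cB,\Q)\rightarrow\mH^j(X,\Q)$ is an isomorphism for $j\leq 2N$. Every map from a CW complex of dimension at most $2N$ to $\cB$ lifts to $X$ up to homotopy.
\end{prop}
\begin{proof}
We use a dimension count of the kind found in \cite{BD}. Let $c=2(g-1)(n-1)$. Consider the stack $\cN$ of pairs $(E,s)$, where $E\in\cB$ and $s$ is a nonzero section of the bundle $\End_0E$ of traceless endomorphisms.

The stack of bundles with a nilpotent endomorphism of a given generic Jordan type has dimension at most $(g-1)z$, where $z$ is the dimension of the centralizer of the Jordan matrix \cite[Section 3]{Sc}. The eigenvalues of $s$ are constant, so we can apply this to its generalized eigenbundles. The part of $\cN$ where $s$ has $t$ distinct eigenvalues and a generic centralizer of dimension $z$ therefore has dimension at most
\[\dim\cB-(g-1)(n^2-z)+t-1.\]
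We have $n^2-z\geq 2(n-1)$ for $t=1$ and $n^2-z\geq(t-1)(2n-t)$ for $t\geq 2$. So this dimension is at most $\dim\cB-c$ for $t=1$ and at most $\dim\cB-c+1$ in general.

Let $\cB^\circ\subset\cB$ be the open substack of simple bundles and $X^\circ$ its preimage. The obstruction to the existence of $\nabla$ lies in the dual of $\mH^0(\End_0E)$. Hence $X^\circ\rightarrow\cB^\circ$ is a bundle of affine spaces and so a homotopy equivalence.

The fiber of $\cN$ over $E\notin\cB^\circ$ has dimension $h^0(\End_0E)\geq 1$, so the complement of $\cB^\circ$ has codimension at least $c$. The fiber of $X$ over $E$ has dimension at most $\dim\cB+h^0(\End_0E)$, and $X$ has pure dimension $2\dim\cB$. So the complement of $X^\circ$ has codimension at least $c-1$.

A direct summand of $E$ inherits a connection with residue $-d/n$, so it has slope $d/n$. If $d$ and $n$ are coprime, it follows that $E$ is indecomposable. Then only $t=1$ occurs and the bound $c-1$ improves to $c$. If they are not coprime, then $n\geq 4$. In either case both codimensions are at least $N+1$, unless $n=g=2$. The inclusions $X^\circ\subset X$ and $\cB^\circ\subset\cB$ are then $(2N+1)$-connected, which gives the claim.

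Now let $n=g=2$. Let $\cB^s$ be the stable locus and $X^s$ its preimage. They are homotopy equivalent and simply connected, and so $X$ is simply connected. We have $b_4(\cB^s)=1$ and $b_4(\cB)=2$ by \cite{AB}, and $b_4(X)=2$ by \cite[Theorem 7.6]{Hi}. In particular, $X\neq X^s$.

The complement of $\cB^s$ consists of a smooth connected stratum $D$ of codimension 2, where $E$ has a line subbundle $E_1$ of degree 1, and of strata of codimension at least 4. For $(E,\nabla)\in X$ a destabilizing subbundle $E_1$ has a nonzero second fundamental form $\sigma\colon E_1\rightarrow E/E_1\otimes\Omega^1$. Comparing degrees, we see that $X\setminus X^s$ maps to $D$.

This map is transverse to $D$. Indeed, the conormal space of $D$ is $\mH^0(\Hom(E/E_1,E_1)\otimes\Omega^1)$, while the annihilator of the image of the tangent space of $X$ is $\nabla\mH^0(\End_0E)$. A section $s$ of $\End_0E$ preserves $E_1$ and is nilpotent, so it is a map $E/E_1\rightarrow E_1$. The restriction of $\nabla s$ to $E_1$ is $-s\sigma$. Therefore, $\nabla s$ is conormal only if $s=0$.

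By the Thom isomorphism, the homology of $(X,X^s)$ and $(\cB,\cB^s)$ vanishes below degree 4 and $\mH_4(X,X^s)\rightarrow\mH_4(\cB,\cB^s)=\Z$ is surjective. Thus $X\rightarrow\cB$ is 4-connected. The injective map on $\mH^4(-,\Q)$ is an isomorphism since the Betti numbers agree.
\end{proof}

\subsection{Tautological classes}

Let $x_1,\dots,x_n$, with $\sum x_a=0$, be the rational Chern roots of a $\PGL_n$-bundle and put $p_k=\sum x_a^k/k!$. The class $p_k$ of the universal bundle on $\cB\times\Sigma$ has K\"unneth components
\[a_k\in\mH^{2k},\qquad b_{k,1},\dots,b_{k,2g}\in\mH^{2k-1},\qquad f_k\in\mH^{2k-2}.\]
They generate $\mH^\bullet(\cB,\Q)$ \cite{AB}. On $X$ all of them have type $(k,k)$ \cite{Sh}; this is because, for a triangulation of $\Sigma$, the evaluation map to $\B\PGL_n$ is a map of simplicial algebraic stacks.

So a monomial of degree $2j$ in these classes has type $(j+1,j+1)$ exactly when it contains one $f$ and no $b$'s, or two $b$'s and no $f$. Rational classes of different types are linearly independent.

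We also allow $d=0$. In this case we let $U$ be the single point $A_j=B_j=1$, so that $X=\B\PGL_n$. Its cohomology is generated by the $a_k$ and the other tautological classes vanish.

\subsection{Restriction to a Levi subgroup}

\subsubsection{}
Let $L=\SL_n\cap(\GL_1\times\GL_{n-1})$ and $\overline{L}=L/\mu_n\cong\GL_{n-1}$. Let $S$ be the $2N$-skeleton of $\B\overline{L}$ for a cell structure with cells of even dimension. The ring $M=\mH^\bullet(S,\Q)$ consists of polynomials in the $x_a$ which are symmetric in $x_2,\dots,x_n$, modulo those of degree greater than $N$. We write
\[M=M^0\oplus M^1,\]
where $M^0$ is the image and $M^1$ is the kernel of averaging over the symmetric group $S_n$.

Twisting the first summand of the standard representation of $L$ by $\cO(dp)$ defines a map $\B\overline{L}\rightarrow\cB$. By Proposition \ref{prop:connected} its restriction to $S$ lifts to a map $\iota\colon S\rightarrow X$. For $d=0$ we take the obvious map. Let $\partial$ be the derivative along the first fundamental coweight. Then
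\begin{equation}
\label{eq:pullback}
\iota^*a_k=p_k\in M^0,\qquad\iota^*b_{k,j}=0,\qquad\iota^*f_k=d\,\partial p_k\in M^1.
\end{equation}
The last inclusion holds because the Weyl group orbit of a coweight sums to zero. In particular, $\iota^*f_2=d\cdot x_1$.

\subsubsection{}
Now let $G=(\prod_i\SL_{n_i})/\mu$ for a central subgroup $\mu$ and choose $0\leq d_i<n_i$. We add a subscript $i$ to the objects attached to $(n_i,d_i)$ and put
\[\cX=\Big[\prod_iU_i\Big/G\Big],\qquad L_G=\Big(\prod_iL_i\Big)\Big/\mu.\]
An element $\Theta$ of the representation ring $R(L_G)$ has a Chern character in $\bigotimes_iM_i$. We denote the coefficient of $x_{i,1}$ in its linear term by $\lev_i(\Theta)$.

\begin{defn}
An element $\Theta$ is \textit{admissible} if
\[\ch(\Theta)\in\bigoplus_i\Big(M_i^1\otimes\bigotimes_{j\neq i}M_j^0\Big).\]
\end{defn}

We use the same terminology with coefficients in the 2-adic integers $\Z_2$.

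\begin{prop}
\label{prop:theta}
Let $\xi\in\pi_2\Ket(\cX)$ satisfy $c_1(\xi^\tp)=\sum_ik_if_{i,2}$ rationally. Then there is an admissible $\Theta\in R(L_G)$ with $\lev_i(\Theta)=d_ik_i$.

If $\xi$ comes from $\K_2(\cX)$ and all $n_i$ are powers of 2, there is such an element in $R(L_G)\otimes\Z_2$ all of whose isotypic components for the center $Z$ of $G$ are admissible.
\end{prop}
\begin{proof}
The stack $\cX$ is a $Z$-gerbe over $\prod X_i$. Its pullback along $\prod\iota_i$ is the preimage $\tilde{S}\subset\B L_G$ of $\prod S_i$, and $\mH^\bullet(\tilde S,\Q)=\bigotimes M_i$.

The space $\B L_G$ is obtained from $\tilde S$ by attaching products of $\B Z$ with cells of even dimension. By \cite{AS} we have $\K^1_\tp(\B Z)=0$, and $\K^0_\tp(\B L_G)$ is the completion of $R(L_G)$ at the augmentation ideal. So the pullback of $\xi^\tp$ to $\tilde S$ extends to an element of this completion. The Chern character with values in $\bigotimes M_i$ kills a power of the augmentation ideal. Hence there is $\Theta\in R(L_G)$ whose Chern character is the pullback of $\ch(\xi^\tp)$.

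By Proposition \ref{prop:connected} the quotient mixed Hodge structure $\bigotimes_i\mH^{\leq 2N_i}(X_i,\Q)$ of $\mH^\bullet(\cX,\Q)$ is spanned by tautological monomials. By (R1) the image of $\ch(\xi^\tp)$ is a combination of monomials which contain either one $f$ and no $b$'s, or two $b$'s. Admissibility and the formula for $\lev_i$ now follow from \eqref{eq:pullback}.

Perfect complexes on $\cX$ decompose according to the characters $\rho$ of $Z$, so a class in $\K_2(\cX)$ is a sum $\sum\xi_\rho$. The pullback of $\xi_\rho$ along the action $\B Z\times\cX\rightarrow\cX$ is $\rho\boxtimes\xi_\rho$. If $Z$ is a 2-group, then $\K^0_\tp(\B Z,\Z_2)=R(Z)\otimes\Z_2$. So the action of $\B Z$ grades the 2-adic $\K$-groups of $\cX$, $\tilde S$ and $\B L_G$ compatibly, and $\xi_\rho^\tp$ has degree $\rho$. Extend its pullback to $\B L_G$, keep the component of degree $\rho$ and approximate as before. We get $\Theta_\rho\in R(L_G)\otimes\Z_2$ of degree $\rho$, which is admissible by (R1) applied to $\xi_\rho$. Take $\Theta=\sum\Theta_\rho$.
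\end{proof}

\section{Computations in the representation ring}

\subsection{One factor}

\subsubsection{}
\label{sect:basis}
The ring $R(\SL_n)$ is the polynomial ring in the exterior powers $\lambda_1,\dots,\lambda_{n-1}$. Let $I$ be its augmentation ideal. For $r\in R(\SL_n)$ we denote by $r(1)$ its dimension and by $\partial_kr\in\Z$ the value of $\partial r/\partial\lambda_k$ at the identity of the group.

Let $t_a$ be the characters with Chern character $e^{x_a}$. The ring $R(L)$ is free over $R(\SL_n)$ with basis $t_1,\dots,t_1^n$. A triangular change gives the basis
\[\theta_k=t_1e_{k-1}(t_2,\dots,t_n),\qquad 1\leq k\leq n,\]
where $e_{k-1}$ is the elementary symmetric function. We have $\theta_n=1$. For $k<n$ the element $\theta_k$ has the same central character as $\lambda_k$, its average over $S_n$ is $\frac kn\lambda_k$, and
\[\lev(\theta_k)=\binom{n-2}{k-1}=\frac{k}{n-1}\binom{n-1}{k}.\]

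Polynomials symmetric in $x_2,\dots,x_n$ form a free module over $\Q[p_2,\dots,p_n]$ with basis $1,x_1,\dots,x_1^{n-1}$. Counting degrees, we see that the Chern character identifies
\begin{itemize}
\item $R(\SL_n)_\Q/I^2$ with a quotient of $M^0$, since $N\geq n$,
\item $R(L)_\Q/IR(L)_\Q$ with a quotient of $M$, since $N\geq n-1$,
\item $R(L)_\Q/I^2R(L)_\Q$ with a quotient of $M$ if $g\geq 3$, since then $N=2n-1$.
\end{itemize}
These identifications commute with averaging.

\subsubsection{}
In the following statement $G$ is any connected reductive group.

\begin{lm}
\label{lm:first}
Suppose $\omega_q$ has a weak prequantization. Let $\phi\colon\SL_n\rightarrow G$ be a homomorphism such that $\phi(e^{2\pi i/n})$ lies in a connected semisimple subgroup $H$ commuting with the image of $\phi$. Then the level $k$ of $\phi^*q$ is divisible by $n$.
\end{lm}
\begin{proof}
Every element of a connected complex semisimple group is a commutator, so $\phi(e^{2\pi i/n})^{-1}=[h,h']$ with $h,h'\in H$. Take $d=1$. Applying $\phi$ and multiplying the first two holonomies by $h$ and $h'$, we get a map $[U/\SL_n]\rightarrow\Loc_G(\Sigma)$. The class of $\omega_q$ pulls back to $kf_2$.

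Proposition \ref{prop:theta} gives $\Theta=r_0+\sum_{l<n}r_l\theta_l$ with $r_l\in R(\SL_n)$, such that $\lev(\Theta)=k$ and
\[r_0+\sum_l\frac lnr_l\lambda_l=0\quad\text{in }R(\SL_n)_\Q/I^2.\]
Apply $\partial_m$. The numbers $\frac ln\lambda_l(1)=\binom{n-1}{l-1}$ are integers, so $\frac mnr_m(1)$ is an integer. Therefore,
\[(n-1)k=\sum_mmr_m(1)\binom{n-1}{m}\]
is divisible by $n$.
\end{proof}

\subsection{Several factors}

Let $G=(\prod_i\SL_{n_i})/\mu$, where each $n_i\geq 2$ is a power of 2 and $\mu$ projects onto the center of each factor. Let $\ell_i$ be the character of $\mu$ of order two which factors through the $i$-th projection. Let $k_i$ be the levels of $q$. If $\omega_q$ has a weak prequantization, then $n_i\mid k_i$ by Lemma \ref{lm:first}.

\begin{lm}
\label{lm:second}
Suppose $\omega_q$ has a strong prequantization, or $g\geq 3$ and it has a weak one. Then for every character $\ell$ of $\mu$ of order two
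\[\sum_{i\colon\ell_i=\ell}\frac{k_i}{n_i}\equiv 0\pmod 2.\]
\end{lm}
\begin{proof}
Choose $d\in\mu$ on which $\ell$ is nontrivial, with components $e^{2\pi id_j/n_j}$. Then $\cX$ maps to $\Loc_G(\Sigma)$, and $d_i$ is odd whenever $\ell_i=\ell$. For $\Theta$ as in Proposition \ref{prop:theta} we have to show that $\sum_{\ell_i=\ell}\lev_i(\Theta)/n_i$ is even.

\textit{Step 1.} Greek letters will denote pairs $\alpha=(i,k)$ with $0<k<n_i$. They index the elements $\lambda_\alpha$, $\theta_\alpha$ and the derivatives $\partial_\alpha$. Let $\delta_\alpha=k/n_i$ and let $\chi_\alpha$ be the character by which $\mu$ acts on $\lambda_\alpha$, written additively. Its order $o_\alpha\geq 2$ is the denominator of $\delta_\alpha$, and its multiple of order two is $\ell_i$. The number
\[\delta_\alpha\lambda_\alpha(1)=\binom{n_i-1}{k-1}\]
is odd. So $\lambda_\alpha(1)$ is an odd multiple of $o_\alpha$. Similarly, $\lev_i(\theta_\alpha)$ is an odd multiple of $n_i/o_\alpha$.

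Expand $\Theta$ in the product basis:
\[\Theta=r_0+\sum_\alpha r_\alpha\theta_\alpha+(\text{terms with at least two }\theta\text{'s}).\]
The coefficients are polynomials in the $\lambda$'s. The group $\mu$ acts trivially on $r_0$ and by $-\chi_\alpha$ on $r_\alpha$. Let $c_{\alpha\beta}$ be the coefficient of the monomial $\lambda_\beta$ in $r_\alpha$. It vanishes unless $\chi_\beta=-\chi_\alpha$. Since all $\lambda_\gamma(1)$ are even,
\[\partial_\beta r_\alpha\equiv c_{\alpha\beta},\qquad\partial_\beta r_0\equiv 0\pmod 2.\]
A monomial of $r_\alpha$ contains some $\lambda_\gamma$ with $o_\gamma\geq o_\alpha$. If its degree is at least two, its dimension is thus divisible by $2o_\alpha$. Therefore,
\begin{equation}
\label{eq:rank}
r_\alpha(1)/o_\alpha\equiv\sum_\beta c_{\alpha\beta}\pmod 2.
\end{equation}

By admissibility and \ref{sect:basis}, the coefficients of the terms with at least two $\theta$'s have dimension zero. So they do not contribute to $\lev_i$, and
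\begin{equation}
\label{eq:level}
\lev_i(\Theta)/n_i\equiv\sum_{\alpha=(i,k)}\sum_\beta c_{\alpha\beta}\pmod 2.
\end{equation}
Put
\[F=r_0+\sum_\gamma\delta_\gamma r_\gamma\lambda_\gamma.\]
The average of $\ch(\Theta)$ over all the symmetric groups is zero, so $F(1)=0$. If $g\geq 3$, the same argument works modulo the ideals $I_j^2$ and gives
\begin{equation}
\label{eq:F}
F=0\quad\text{in }\bigotimes_jR(\SL_{n_j})_\Q/I_j^2.
\end{equation}
If there is only one factor, there are no terms with two $\theta$'s, and \eqref{eq:F} holds for $g=2$ as well.

\textit{Step 2.} Let us deduce the claim from \eqref{eq:F}. The equation $\partial_\alpha F=0$ together with \eqref{eq:rank} gives
\[\sum_\beta c_{\alpha\beta}\equiv\sum_\beta c_{\beta\alpha}\pmod 2.\]
Sum this over all $\alpha$ with a given character $\chi_\alpha=\chi$. We see that the indices with character $\chi$ and those with character $-\chi$ make equal contributions to the sum of \eqref{eq:level} over $\ell_i=\ell$. So they cancel unless $\chi=\ell$.

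It remains to show that $\sum c_{\alpha\beta}$ is even, where $\alpha$ and $\beta$ run over the indices $(i,n_i/2)$ with $\ell_i=\ell$. Two distinct such indices belong to different factors, so $\partial^2F/\partial\lambda_\alpha\partial\lambda_\beta$ vanishes at the identity. Modulo integers this derivative is $\frac12(\partial_\beta r_\alpha+\partial_\alpha r_\beta)$. Hence $c_{\alpha\beta}+c_{\beta\alpha}$ is even.

To treat $c_{\alpha\alpha}$ for $\alpha=(i,n_i/2)$, let $\Phi$ be the tensor product of $\partial_\alpha$ on the $i$-th factor with the functionals
\[r\mapsto r(1)-\sum_k\lambda_{(j,k)}(1)\,\partial_{(j,k)}r\]
on the factors $j\neq i$. By \eqref{eq:F} we have $\Phi(F)=0$. The polynomial $F$ is an integral combination of terms $P$ and $\delta_\gamma P$, where $P$ is a $\mu$-invariant monomial, divisible by $\lambda_\gamma$ in the second case. We have $\Phi(P)=0$ unless $P=\lambda_\alpha P'$, and then
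\[\Phi(P)=e\cdot P'(1)\prod_{j\neq i}(1-\deg_jP').\]
Here $e$ is the exponent of $\lambda_\alpha$ in $P$ and $\deg_j$ is the degree in the variables of the $j$-th factor. The monomial $P'$ has character $\ell$. Assume $\Phi(P)\neq 0$, so that $\deg_jP'\neq 1$ for $j\neq i$. There are three cases.
\begin{itemize}
\item $\deg P'\geq 3$. Then $P'(1)$ and $\delta_\gamma P'(1)$ are divisible by 4.
\item $\deg P'=2$. Then $P'=\lambda_{(j,k)}\lambda_{(j,l)}$ for some $j$, with $k+l\equiv n_j/2\pmod{n_j}$. Neither $k$ nor $l$ equals $n_j/2$, so both dimensions are divisible by 4. Again $P'(1)$ and $\delta_\gamma P'(1)$ are divisible by 4.
\item $\deg P'=1$. Then $P=\lambda_\alpha^2$. Modulo 4 we have $\Phi(P)\equiv 0$ and $\Phi(\delta_\alpha P)\equiv 2$.
\end{itemize}
Thus $0=\Phi(F)\equiv 2c_{\alpha\alpha}\pmod 4$. This proves the lemma for $g\geq 3$.

\textit{Step 3.} Suppose the prequantization is strong. By Proposition \ref{prop:theta} it is enough to consider an admissible $\Theta$ on which $\prod\mu_{n_j}$ acts by a single character $\rho$. Steps 1 and 2 are valid with coefficients in $\Z_2$.

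Let $\rho=0$. The restriction of $\Theta$ to $L_i$ is an admissible element for the group $\PGL_{n_i}$, since elements of $M_j^1$ have no constant term. This group has one factor, so Step 2 applies and shows that $\lev_i(\Theta)/n_i$ is even.

Let $\rho\neq 0$. If all $c_{\alpha\beta}$ vanish, we are done by \eqref{eq:level}. Otherwise $\rho$ is the central character of some $\lambda_\alpha\lambda_\beta$. As $\rho$ is trivial on $\mu$, it cannot be supported on a single factor. So $\alpha$ and $\beta$ lie in different factors, and the pair $\{\alpha,\beta\}$ is determined by $\rho$. The two factors have the same character $\ell_i$ and $o_\alpha=o_\beta=o$.

The central characters of $r_0$ and of $r_\gamma$ for $\gamma\neq\alpha,\beta$ have order $o$ on one factor and are nontrivial on another. So their dimensions are divisible by $2o$. The equation $F(1)=0$ and \eqref{eq:rank} now show that $c_{\alpha\beta}+c_{\beta\alpha}$ is even, and we conclude by \eqref{eq:level}.
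\end{proof}

\section{Reductive groups}

In this section we assume that $\omega_q$ has a strong prequantization, or that $g\geq 3$ and it has a weak one. We will show that $q$ is a trace form. By Theorem \ref{thm:existence} we are free to subtract trace forms from $q$.

\subsection{The center}

Suppose the claim is known for $[G,G]$. Every irreducible representation of $[G,G]$ extends to $G$, so we may assume that $q$ vanishes on its Lie algebra. By Lemma \ref{lm:integral}, $q$ is then an integral symmetric form on the cocharacter lattice of $G/[G,G]$. Such a form is an integral combination of squares of characters, hence a trace form.

From now on $G=(\prod G_i)/\mu$ with $G_i$ simple and simply connected. Let $Z_i\subset G_i$ be the projection of $\mu$ and let $k_i\in\Z$ be the levels of $q$.

\subsection{Indices of representations}

We attach a number $e_i$ to $(G_i,Z_i)$ by the following table. The last column lists indices of some virtual representations of $G_i/Z_i$. A subgroup of order two in $\Spin_8$ is placed in the first $\Spin$ row by triality.

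\begin{center}
\begin{tabular}{llll}
$G_i$ & $Z_i$ & $e_i$ & indices\\
\hline
$\SL_n$ & of order $m$ & $m$ & $2n,\ m^2$\\
$\Sp_{2n}$, $n\geq 2$ & trivial & $1$ & $1$\\
$\Sp_{2n}$, $n\geq 2$ & the center & $2$ & $2n-2,\ 2n+2$\\
$\Spin_n$, $n\geq 7$ & trivial on $\C^n$ & $2$ & $2$\\
$\Spin_{2n}$, $n\geq 4$ & nontrivial on $\C^{2n}$ & $4$ & $4n-4,\ 4n+4$\\
$G_2,\ F_4,\ E_8$ & trivial & $2,\ 6,\ 60$ & $2,\ 6,\ 60$\\
$E_6$ & any & $6$ & $24,\ 54$\\
$E_7$ & any & $12$ & $36,\ 48$
\end{tabular}
\end{center}

The Adams operation $\psi^a$ preserves dimensions, multiplies indices by $a^2$ and multiplies central characters by $a$. For $\SL_n$, $E_6$ and $E_7$ we have listed the adjoint representation and, respectively, $\psi^m(\C^n)$, $\psi^3(\C^{27})$ and $\psi^2(\C^{56})$. The other pairs come from the exterior and symmetric squares of the standard representation. The single entries come from the smallest representations.

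For $\SL_n$ we need more. If $p$ is a prime and $p^{t+1}\mid n$, then $\binom{n-1}{p^t-1}$ is prime to $p$. So the index $\binom{n-2}{p^t-1}$ of $\lambda_{p^t}$ has $p$-adic valuation $t$, and its dimension has valuation $v_p(n)-t$. Thus, if $s=v_p(m)<v_p(n)$, the virtual representation $\psi^{m/p^s}\lambda_{p^s}$ of $\SL_n/\mu_m$ has an index of valuation $s$.

Taking greatest common divisors, we see that $e_i$ is the index of a virtual representation of $G_i/Z_i$, except possibly in three cases:
\begin{itemize}
\item $\SL_n$ with $m$ even and $n/m$ odd,
\item $\Sp_{2n}$ with $n$ odd and $Z_i$ the center,
\item $\Spin_{2n}$ with $n$ odd and $Z_i$ the center.
\end{itemize}
We call these factors \textit{odd}. For them $2e_i$ is an index. The group $Z_i$ is cyclic of even order, and we let $\ell_i$ be the corresponding character of $\mu$ of order two.

An odd factor has a virtual representation $V_i$ on which $\mu$ acts by $\ell_i$, whose dimension is $2$ modulo $4$ and whose index has the same 2-adic valuation as $e_i/2$. In the first case take $\psi^{m/2^s}\lambda_{2^{s-1}}$ with $s=v_2(m)$; in the other two take $\C^{2n}$.

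If $i\neq j$ are odd factors with $\ell_i=\ell_j$, then $V_i\otimes V_j$ is a virtual representation of $G$. Its index on each of the two factors is the index of one tensor factor times the dimension of the other. After multiplying it by an odd number and adding multiples of $2e_i$ and $2e_j$, we obtain the following statement.

\begin{lm}
\label{lm:pair}
If $i\neq j$ are odd factors with $\ell_i=\ell_j$, the form with levels $e_i$ and $e_j$ on these factors and zero on the others is a trace form.
\end{lm}

\subsection{Subgroups of type $A$}

\subsubsection{}
\label{sect:divisibility}
Let us show that $e_i\mid k_i$. We apply Lemma \ref{lm:first} to subgroups $\SL_n\subset G_i$ generated by long roots, on which $q$ has level $k_i$. We always include the other factors $G_j$ in $H$. This allows us to check the hypothesis in $G_i/Z_i$.
\begin{itemize}
\item For $\SL_n$ we have $Z_i\subset\SL_m^{n/m}$. The first block gives $m\mid k_i$.
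\item For $\Sp_{2n}$ with $Z_i$ the center, the subgroup $\SL_2^n$ gives $2\mid k_i$ in the same way.
\item The group $G_2$ contains $(\SL_2\times\SL_2)/\mu_2$. It embeds with index one into $\Spin_n$ for $n\geq 7$ and into all exceptional groups. So $2\mid k_i$ for these groups.
\item The subgroups $(\SL_3\times\SL_3)/\mu_3\subset F_4\subset E_6\subset E_7\subset E_8$ give $3\mid k_i$.
\item The subgroups $(\SL_4\times\SL_4\times\SL_2)/\mu_4\subset E_7\subset E_8$ give $4\mid k_i$, and $(\SL_5\times\SL_5)/\mu_5\subset E_8$ gives $5\mid k_i$.
\item Let $n\geq 5$. An element of $\Spin_{2n}$ acting by $-1$ on $\C^{2n}$ is the product of a generator of the center of $\Spin_6=\SL_4$ with an element of the semisimple group $\Spin_{2n-6}$. If $Z_i$ contains such an element, we get $4\mid k_i$.
\end{itemize}
This covers everything except $\Spin_8$ with $Z_i$ the full center, where so far we only know that $k_i$ is even.

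\subsubsection{}
To use Lemma \ref{lm:second}, we map to each $G_j$ a product of special linear groups whose center covers the 2-primary part of the center of $G_j$. We take:
\begin{itemize}
\item $\SL_n$ for $\SL_n$, $\SL_2^n$ for $\Sp_{2n}$ and $\SL_8$ for $E_7$,
\item $\Spin_4^{n/2}$ or $\Spin_6\times\Spin_4^{(n-3)/2}$ for $\Spin_{2n}$ and $\Spin_{2n+1}$,
\item the trivial group in the remaining cases.
\end{itemize}
Let $\mu'$ be the 2-primary part of the preimage of $\mu$ in the center of the product of all these groups. It maps onto the 2-primary part of $\mu$. Replace each factor $\SL_n$ by the diagonally embedded $\SL_m$, where $m$ is the order of the projection of $\mu'$, and drop it if $m=1$. The quotient of the resulting product by $\mu'$ maps to $G$, and Lemma \ref{lm:second} applies to it.

Suppose $G_i=\Spin_8$ and $Z_i$ is the center. We get four factors $\SL_2$ of level $k_i$. The projection of $\mu'$ to $\{\pm1\}^4$ consists of the elements with product 1, so the four characters of order two are distinct. They are nontrivial on the kernel of $\SL_2^4\rightarrow\Spin_8$, which lies in $\mu'$, so they also differ from the characters of all other factors. By Lemma \ref{lm:second}, $k_i/2$ is even. Thus $e_i\mid k_i$ in all cases.

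Subtracting trace forms, we may now assume that $k_i=e_i$ for $i$ in some set $O$ of odd factors and $k_i=0$ otherwise. For $i\in O$ let us list the factors $\SL_m$ mapping to $G_i$ whose level is an odd multiple of $m$. For $\SL_n$ there is one, since $n/2^{v_2(n)}$ is odd. For $\Sp_{2n}$ there are $n$. For $\Spin_{2n}$ there is one, namely $\Spin_6$. In each case their number is odd and their character of order two is the pullback of $\ell_i$.

By Lemma \ref{lm:second}, every character occurs an even number of times among the $\ell_i$ with $i\in O$. So $q$ is a trace form by Lemma \ref{lm:pair}.

\subsubsection{}
Everything up to the end of \ref{sect:divisibility} used only a weak prequantization with $g\geq 2$. That part already shows that $2q$ is a trace form, and that $q$ is one if all $Z_i$ are trivial. Together with Theorem \ref{thm:existence} we obtain the following result.

\begin{thm}
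\label{thm:main}
Let $G$ be a connected reductive group and $g\geq 2$.
\begin{enumerate}
\item $\omega_q$ has a strong prequantization if and only if $q$ is a trace form.
\item If $g\geq 3$ or $[G,G]$ is simply connected, $\omega_q$ has a weak prequantization if and only if $q$ is a trace form.
\item If $g=2$ and $\omega_q$ has a weak prequantization, $2q$ is a trace form.
\end{enumerate}
\end{thm}

\section{Genus one}

In this section $\Sigma$ is a torus. Let $\beta$ be the generator of $\K_2(\C,\Z/2)=\Z/2$. The groups $\K_1(\C)$ and $\K_2(\C)$ are divisible, so their elements can be ignored modulo 2. We also have $\K_1(\C,\Z/2)=0$.

\subsection{The group $\PGL_2$}

Let $P=\PGL_2$, let $T\subset P$ be a maximal torus and $T\rtimes W$ its normalizer. The stack $\Loc_P(\Sigma)$ has two components. One is $\B(\Z/2\times\Z/2)$ and has zero tangent complex. The other one, which we call $X$, parametrizes pairs whose lifts to $\SL_2$ commute.

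The double cover $\SL_2\rightarrow P$, applied to the two holonomies, defines line bundles $a$ and $b$ of order two on $X$. We have the trivial local system $\B P\rightarrow X$ and a map
\[Y=[(T\times T)/(T\rtimes W)]\rightarrow X.\]

\begin{lm}
\label{lm:inject}
The map $\K_2(X,\Z/2)\rightarrow\K_2(\B P,\Z/2)\oplus\K_2(Y,\Z/2)$ is injective.
\end{lm}
\begin{proof}
Over $\C$, $\K$-theory with finite coefficients agrees with homotopy $\K$-theory \cite{Ta}. So, for quotients by reductive groups, it depends only on the underlying reduced stack \cite{ES} and sends abstract blow-up squares to Cartesian squares \cite{Ho}. We omit the coefficients from the notation.

Let $\hat X$ be the quotient by $P$ of the variety of triples $(x,y,l)$, where $l\in\bP(\mathfrak{sl}_2)$ is a line and $x,y\in P$ act trivially on $l$. It is smooth over $[\bP^2/P]$. Its restriction to the conic of nilpotent lines is a vector bundle, and its restriction to the complement $\B(T\rtimes W)$ is $Y$.

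A nontrivial element of $P$ acts trivially on a unique line, spanned by the traceless part of its lift. So $\hat X\rightarrow X_{red}$ is a projective morphism which is an isomorphism away from $\B P$. The preimage of $\B P$ is the unit section $[\bP^2/P]$. Therefore, $\K(X)$ is the sum of $\K(\B P)$ and the complement of the summand $\K([\bP^2/P])$ in $\K(\hat X)$. By localization and homotopy invariance over the conic, this complement restricts isomorphically to the complement of $\K(\B(T\rtimes W))$ in $\K(Y)$.
\end{proof}

Let $\omega_{\ad}$ be the two-form attached to the Killing form.

\begin{lm}
\label{lm:constant}
There is $\xi\in\K_2(X)$ with $\ch_2(\xi)=\omega_{\ad}$ whose reduction modulo 2 is $\epsilon(a,b)\beta$, where $\epsilon$ lies in the augmentation ideal of $\F_2[a,b]/(a^2-1,b^2-1)$.
\end{lm}
\begin{proof}
On $[\SL_2^2/\SL_2]$ the two matrices are automorphisms of the standard bundle, so they define classes in $\K_1$ with odd central character. Their product lies in $\K_2([\SL_2^2/P])$. Let $\eta\in\K_2([P^2/P])$ be its pushforward. A matrix of determinant one is trivial in $\K_1$ of a field, so $\eta$ vanishes at the generic point of $P^2$. Closed two-forms of degree 0 on $[P^2/P]$ are determined by their restriction to this point. Hence $\ch_2(\eta)=0$. We put $\xi=\xi_{\ad}+\eta|_X$, with $\xi_{\ad}$ from Theorem \ref{thm:existence}.

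Let us restrict $\xi$ to $Y$ and work modulo 2. Let $t$ be a root, regarded as a line bundle on $[T^2/T]$, and let $x,y$ be its values on the two holonomies. Let $\Tr$ be the pushforward along $[T^2/T]\rightarrow Y$.

The adjoint local system is the sum of a summand with trivial holonomy and the pushforward of $t$ with holonomies $x,y$. So $\xi_{\ad}$ restricts to $\Tr(t\{x,y\})$. The choice of a lift of the fundamental class changes this only by multiples of elements of $\K_1(\C)$ and $\K_2(\C)$.

Let $s,\tilde x,\tilde y$ be the square roots of $t,x,y$ on the torus of $\SL_2$. By the projection formula, the product of the two classes in $\K_1$ restricts to
\[\Tr(s\{\tilde x\})\Tr(s\{\tilde y\})=\Tr\big(s(s-s^{-1})\{\tilde x,\tilde y\}\big).\]
The pushforward of $\{\tilde x,\tilde y\}$ is $\{-x,-y\}\equiv\{x,y\}$. So $\eta$ restricts to $\Tr((t-1)\{x,y\})$ and
\[\xi|_Y\equiv\Tr\{x,y\}.\]

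This class is pulled back from $W$-equivariant $\K$-theory of $T\times T$. The two points of $\bP^1\setminus T$ form a free $W$-orbit, so we have exact sequences
\begin{align*}
\K_2^W(T\times\bP^1,\Z/2)&\rightarrow\K_2^W(T\times T,\Z/2)\rightarrow\K_1(T,\Z/2),\\
\K_2^W(\bP^1,\Z/2)&\rightarrow\K_2^W(T,\Z/2)\rightarrow\K_1(\C,\Z/2)=0.
\end{align*}
The boundary of $\Tr\{x,y\}$ is the residue of $\{x,y\}+\{x^{-1},y^{-1}\}$ at $y=0$, which is $\pm2\{x\}\equiv 0$. The two bundles $\cO(1)$, suitably linearized, restrict to $a$ and $b$. By the projective bundle theorem we conclude that $\Tr\{x,y\}\equiv\epsilon\beta$, where $\epsilon$ is a polynomial in $a$, $b$ and the sign character $w$ of $W$.

Restricting to the point $(1,1)$, we see that $\epsilon$ lies in the ideal $(1-a,1-b)$ modulo 2. The bundles $a$ and $b$ are trivial once we forget the $W$-action, so $(1+w)(1-a)=(1+w)(1-b)=0$. Hence we can eliminate $w$ from $\epsilon$. Both $\xi$ and $\epsilon\beta$ restrict to zero in $\K_2(\B P,\Z/2)$, so they agree on $X$ by Lemma \ref{lm:inject}.
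\end{proof}

\subsection{A relation in a group algebra}

Let $A$ be an $\F_2$-vector space. For $\ell\in A$ we denote by $a_\ell$ and $b_\ell$ the elements $(\ell,0)$ and $(0,\ell)$ of the group algebra $\F_2[A\times A]$. Let $\mathfrak{m}$ be the augmentation ideal and $\epsilon_\ell=\epsilon(a_\ell,b_\ell)$.

\begin{lm}
\label{lm:relation}
If $4\leq\dim A<\infty$, there are $E_\ell\in1+\mathfrak{m}$ with $\sum_{\ell\neq0}E_\ell\epsilon_\ell=0$.
\end{lm}
\begin{proof}
Let $J$ be the ideal generated by the $\epsilon_\ell$. We have to show that the sum of the function $\ell\mapsto\epsilon_\ell\in J/\mathfrak{m}J$ is zero. This sum is its cross effect of order $\dim A$ evaluated on a basis, so it is enough to show that the fourth cross effect vanishes.

Up to a monomial factor, $\epsilon$ is one of $0$, $1+a$, $1+b$, $1+ab$ and $(1+a)(1+b)$. Put $u_\ell=1+a_\ell$ and $v_\ell=1+b_\ell$. We have
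\[u_{i+j}=u_i+u_j+u_iu_j,\]
and similarly for $1+b_\ell$ and $1+a_\ell b_\ell$. So in the first four cases the function is additive. In the last case its second cross effect is the class of $Q_{ij}=u_iv_j+u_jv_i$; in particular, $Q_{ij}\in J$. Taking the cross effect in each of the two arguments, we get
\[u_iu_kv_jv_l+u_ju_lv_iv_k=u_kv_lQ_{ij}+u_jv_iQ_{kl}\in\mathfrak{m}J.\qedhere\]
\end{proof}

\subsection{Example}

Embed $\mu=\F_2^5$ into the center of $\SL_2^{31}$ using its 31 nonzero characters $\ell$.

\begin{thm}
Let $G=\SL_2^{31}/\mu$ and let $q$ be half of the Killing form. Then $q$ is not a trace form, but in genus one $\omega_q$ has a strong prequantization.
\end{thm}
\begin{proof}
The level of $q$ on each factor is 2 and each character $\ell$ occurs once. So $q$ is not a trace form, by Theorem \ref{thm:existence} and Lemma \ref{lm:second} applied to a surface of genus two.

The stack $\Loc_G(\Sigma)$ is a disjoint union of substacks indexed by the commutator $d\in\mu$ of lifts of the holonomies. Fix $d$ and let $A$ be the space of characters vanishing on $d$, so that $\dim A\geq 4$. The factors with $\ell\notin A$ map to the rigid component of $\Loc_P(\Sigma)$ and do not contribute to $\omega_q$. The remaining factors give maps to $X$. Let $\xi_\ell$, $a_\ell$ and $b_\ell$ be the pullbacks of $\xi$, $a$ and $b$.

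The line bundles $a_\ell$ and $b_\ell$ are associated with two $\mu$-torsors, so they are multiplicative in $\ell$. Lift the elements $E_\ell$ of Lemma \ref{lm:relation} to integral combinations of their products of total rank one. By Lemma \ref{lm:constant} the class $\sum E_\ell\xi_\ell$ vanishes in $\K_2(-,\Z/2)$. So it is equal to $2\xi'$ for some $\xi'\in\K_2$. Torsion line bundles have trivial Chern character, and therefore
\[\ch_2(\xi')=\frac12\sum_{\ell\in A\setminus0}\ch_2(\xi_\ell)=\omega_q.\qedhere\]
\end{proof}

\end{document}
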